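\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\fstat}{$\mathcal{F}$-statistic}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nt}{N_\mathrm{t}}
\newcommand{\lb}{l_\mathrm{b}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Lossless screening for the $\mathcal{F}$-statistic]{Exact $\mathcal{F}$-statistic searches for continuous gravitational waves at vanishing cost per template}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent search for continuous gravitational waves reports the templates whose $\mathcal{F}$-statistic reaches a threshold.
For $N$ data samples, the resampling algorithm spends of order $\ln N$ operations per template, whether or not it runs on a graphics processing unit, and tree algorithms spend of order one.
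Hierarchical methods are cheaper but can dismiss templates above threshold.
An algorithm is presented which returns exactly the templates that an exhaustive search returns, for every data set.
Its expected cost in Gaussian noise, with or without a weak signal, is proved to be $(\ln N)^{1-\kappa+o(1)}$ operations per template or less, where $\kappa = 3, 6, 10, \ldots$ for $1, 2, 3, \ldots$ spin-down parameters.
A randomised variant costs at most $(\ln N)^{-\kappa+o(1)}$ and has a vanishing dismissal probability, again for every data set.
Explicit bounds are derived for a 100-day search over two spin-down parameters at threshold $2\mathcal{F}=70$, where a simplified version computes at least 29 times fewer Fourier bins on average than resampling on an optimal lattice, and loses no candidates.
All results are analytic; no timings are reported.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
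A rotating, nonaxisymmetric neutron star emits a gravitational wave signal so weak that it must be integrated for months to stand out from detector noise.
The standard coherent detection statistic is the \fstat{} \cite{JKS}.
When the spin evolution of the star is unknown, the number of templates $\Nt$ grows as a high power of the observing time, and computing cost limits the search.

The resampling algorithm (\texttt{Resamp}) \cite{JKS,Patel} obtains a whole row of frequency templates from fast Fourier transforms (FFTs), at a cost of order $\ln N$ per template for $N$ samples.
Dunn, Clearwater, Melatos and Wette \cite{Dunn} ported it to graphics processing units (GPUs) and gained a factor of 10--100 in speed with no loss of accuracy.
The port leaves the operation count unchanged.
Their pilot search computed $9.36\times10^{12}$ values of the statistic in order to keep those with $2\F>70$, of which there were none.

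Two lines of work reduce the operation count.
The first shares arithmetic between neighbouring templates, through short convolutions \cite{Dergachev} or a tree of interpolation tables \cite{Smith}.
It reaches $O(1)$ operations per template at fixed accuracy, and can go no further, because it visits every template.
The second discards templates after a cheap preliminary test.
It includes hierarchical searches \cite{Smith,BradyCreighton,Cutler,Meinshausen}, the recent screening methods for compact binaries \cite{KacanjaNitz,NitzKacanjaCapano}, and the extreme pruning method of Kumar and Zackay \cite{KumarZackay}, which is the closest precursor of this work.
These methods report very large savings, but they accept a false dismissal probability, calibrated with a model of the signal and noise.
Extreme pruning, for example, achieves a detection probability above $90\%$ at threshold.

In this paper we show that the $O(1)$ cost can be beaten with no dismissal at all.
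Consider a search over frequency and $d-1\geq1$ of its derivatives, and put $\kappa=d(d+1)/2$.
We find all templates with $\F\geq\Theta$, where $\Theta$ is of order $\ln N$, at an expected cost of at most $\Theta^{1-\kappa+o(1)}$ per template.
This is a gain of $\Theta^{\kappa-o(1)}$ over the algorithm used in \cite{Dunn}, and of $\Theta^{\kappa-1-o(1)}$ over those of \cite{Dergachev,Smith}.
To our knowledge it is the first exact algorithm for this problem whose cost is proved to be $o(\Nt)$.
A randomised variant gains a further factor $\Theta^{1-o(1)}$.
It attains the scaling suggested by the heuristic estimate in section 2 of \cite{KumarZackay}, with a dismissal bound that assumes nothing about the signal or noise.

Testing short segments before long ones is the principle of \cite{KumarZackay}, and our tables are built by the recursion of \cite{Smith}.
The main additional ingredient is a deterministic bound on a segment's statistic \emph{between} coarse templates, which can be read off the FFT output.
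It turns pruning into a branch-and-bound search \cite{LandDoig}.

Section \ref{sec:fstat} defines the search problem, and section \ref{sec:impl} derives the bound and states the algorithm.
In section \ref{sec:perf} we prove the results on runtime (section \ref{subsec:runtime}) and accuracy (section \ref{subsec:acc}).
Section \ref{sec:example} works through a search of realistic size with explicit constants.
Limitations are discussed in section \ref{sec:discussion}.

\section{$\mathcal{F}$-statistic}\label{sec:fstat}
Fix a sky position; a search over several positions repeats what follows for each one.
In the notation of \cite{JKS},
\begin{equation}
\F=\frac{4}{S_hT_\mathrm{obs}}\,\frac{B|F_a|^2+A|F_b|^2-2C\Re(F_aF_b^*)}{AB-C^2},
\end{equation}
where $F_a$ and $F_b$ are the correlations of the data with the template phase, weighted by the two beam patterns.
This is a positive definite quadratic form in $(F_a,F_b)$.
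\texttt{Resamp} evaluates $F_a$ and $F_b$ as sums over $N$ heterodyned samples, regularly spaced in barycentric time.
We absorb the beam patterns and the square root of the quadratic form into the samples, and sum over detectors.
This gives vectors $z_t\in\mathbb{C}^2$ such that
\begin{equation}
\F(\lambda)=|X(\lambda)|^2,\qquad X(\lambda)=\sum_{t=0}^{N-1}z_t\exp\Big(-i\sum_{j=1}^{d}\lambda_jU_t^j\Big). \label{eqn:X}
\end{equation}
Here $|\cdot|$ is the Euclidean norm, $U_t=(2t+1-N)/N$, and $\lambda_j=2\pi f_0^{(j-1)}(T_\mathrm{obs}/2)^j/j!$.
The frequency $f_0$ is measured from the heterodyne frequency, and it and its derivatives refer to the middle of the observation.
The sampled band is an interval of length $\pi N$ in $\lambda_1$.
The task is to list the templates with $\F\geq\Theta$, and ``exact'' refers throughout to (\ref{eqn:X}).

In these coordinates the phase metric does not depend on $N$, so a lattice bank of fixed mismatch \cite{Prix} is a fixed lattice.
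Fix $d\geq2$, $0<c<1$ and $\gamma\geq1$.
The asymptotic results use two assumptions.
\begin{description}
\item[(H1)] $N$ is a power of two. The bank consists of the points of a fixed full-rank lattice in a box $\mathcal{B}$ with sides $W_1=\pi N$ and $N^c\leq W_j\leq N^{1/c}$ for $j\geq2$. The threshold obeys $c\ln N\leq\Theta\leq c^{-1}\ln N$.
\item[(H2)] $z_t=\nu_t+\sigma_t$. The $\nu_t$ are independent, centred, circular Gaussian vectors, whose covariances obey $\Sigma_t\leq(\gamma/N)\Id$ and $\sum_t\Sigma_t=\Id$. The $\sigma_t$ are deterministic, with $N\sum_t|\sigma_t|^2\leq\Theta^2$.
\end{description}
Assumption (H1) includes the usual choice $\Theta\approx\ln\Nt$.
Assumption (H2) allows gaps and nonstationary noise.
It also allows a continuous wave of signal-to-noise ratio $\rho$ with $\gamma\rho^2\leq2\Theta^2$, whereas the detection threshold lies near $\rho^2=2\Theta$.
We use (H2) only to bound the cost, never to prove correctness.

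A centred circular Gaussian vector $Z\in\mathbb{C}^2$ with covariance at most $v\,\Id$ satisfies
\begin{equation}
\Pr(|Z|^2\geq vx)\leq Q(x)\equiv(1+x)e^{-x}, \label{eqn:Q}
\end{equation}
as one sees by diagonalising the covariance.
We count real arithmetic operations, elementary functions, rounding to integers, comparisons and memory accesses at unit cost.
Implied constants depend only on $d$, $c$, $\gamma$ and the lattice.

\section{Screening algorithm}\label{sec:impl}
\subsection{Segments and rows}
Let $J$ be a segment of $n=N/k$ consecutive samples with midpoint $t_J$.
Put $u_t=2(t-t_J)/n\in[-1,1]$, so that $U_t=U_J+u_t/k$ for a constant $U_J\in[-1,1]$.
Choose real polynomials $g_j$ of degree $j$, with $g_1(u)=u$, and define
\begin{equation}
Y_J(\xi)=\sum_{t\in J}z_t\exp\Big[-i\sum_{j=1}^d\xi_jg_j(u_t)\Big].
\end{equation}
Re-expand the phase as $\sum_j\lambda_jU^j=\theta_J(\lambda)+\sum_j\xi_{J,j}(\lambda)g_j(u)$.
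For any partition of the data into segments,
\begin{equation}
X(\lambda)=\sum_Je^{-i\theta_J(\lambda)}\,Y_J[\xi_J(\lambda)]. \label{eqn:split}
\end{equation}
The linear map $\lambda\mapsto\xi_J(\lambda)$ is triangular, with diagonal entries proportional to $k^{-j}$.
A segment therefore needs of order $k^{-\kappa}$ times as many templates as the full observation.

Write $\bar\xi=(\xi_2,\ldots,\xi_d)$ and $M_J(\bar\xi)=\sup_{\xi_1}|Y_J(\xi_1,\bar\xi)|$.
We tabulate $Y_J$ on a rectangular grid with steps $h_1,\ldots,h_d$, where $h_1=\pi n/L$ for an integer $L\geq n$.
Increasing $\xi_1$ by $\pi n$ multiplies $Y_J$ by a known sign.
Hence the grid values at fixed $\bar\xi$ are determined by $L$ entries, which we call a \emph{row}.
A row is obtained from two FFTs of length $L$, as in \texttt{Resamp}.

\subsection{Bounds between grid points}
Call a function $g$ \emph{admissible} if $g(u)=\sum_\omega c_\omega e^{i\omega u}$ on $[-1,1]$, for countably many real $\omega$, with $\sum_\omega|c_\omega|\leq1$.
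Products of admissible functions are admissible.
The next lemma adapts the argument by which Riesz \cite{Riesz} proved Bernstein's inequality.
It shows that the maximum over frequency alone controls the derivatives in every direction.

\begin{lemma}\label{lem:deriv}
The monomials $u^j$ and the polynomials $(3u^2-1)/2$ and $(9u^3-5u)/4$ are admissible.
If $g_j$ is admissible, then $|\partial^rY_J/\partial\xi_j^r|\leq M_J(\bar\xi)$ for all $r\geq1$.
\end{lemma}
\begin{proof}
Put $\omega_s=(s-1/2)\pi$.
On $[-1,1]$ we have the Fourier series
\begin{eqnarray}
u=\sum_{s\geq1}2\omega_s^{-2}\sin\omega_s\,\sin(\omega_su),\\
(3u^2-1)/2=\sum_{s\geq1}6(\pi s)^{-2}(-1)^s\cos(\pi su),\\
(9u^3-5u)/4=\sum_{s\geq1}(11\omega_s^{-2}-27\omega_s^{-4})\sin\omega_s\,\sin(\omega_su).
\end{eqnarray}
Since $\pi^2/4>27/11$, every term at $u=1$ equals the modulus of its coefficient.
Each left-hand side equals one there, so the moduli sum to one.
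This proves the first claim.

Differentiating $r$ times inserts a factor $[-ig_j(u_t)]^r$ into $Y_J$.
Expand $g_j^r=\sum_\omega c_\omega e^{i\omega u}$ with $\sum_\omega|c_\omega|\leq1$.
The derivative is then $(-i)^r\sum_\omega c_\omega Y_J(\xi_1-\omega,\bar\xi)$, whose norm is at most $M_J(\bar\xi)$.
\end{proof}

Let $I_p$ denote tensor-product Lagrange interpolation with $p$ grid points on each side of the evaluation point in each coordinate.
These $(2p)^d$ points form the \emph{stencil}.
Thus $I_1$ is multilinear interpolation in a grid cell.
Put $\Lambda_p=(2+2\ln p)^d$ and $\beta=\sum_jh_j^2/8$.

\begin{lemma}\label{lem:interp}
Suppose that all $g_j$ are admissible, all $h_j\leq1$, and $\beta<1$. The following hold for any data.

\noindent(a) If the $2^{d-1}$ rows through the vertices of a cell have entries of norm at most $m$, then throughout the cell
\begin{equation}
M_J(\bar\xi)\leq\frac{m}{1-\beta},\qquad|Y_J-I_1Y_J|\leq\frac{\beta m}{1-\beta}. \label{eqn:cert}
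\end{equation}

\noindent(b) The moduli of the weights of $I_p$ sum to at most $\Lambda_p$.
If $M_J\leq M$ on the convex hull of the stencil, then $|Y_J-I_pY_J|\leq d\Lambda_p4^{-p}M$.
\end{lemma}
\begin{proof}
Let $I^{(j)}$ interpolate in coordinate $j$ only. Then
\begin{equation}
1-I^{(1)}\cdots I^{(d)}=\sum_{j=1}^dI^{(1)}\cdots I^{(j-1)}\,[1-I^{(j)}]. \label{eqn:tele}
\end{equation}
The scalar Lagrange remainder bound extends to $Y_J$ on applying real linear functionals of norm one.

(a) Let $M$ be the supremum of $|Y_J|$ over the infinite prism obtained by extending the cell along $\xi_1$.
It is finite, being at most $\sum_t|z_t|$.
Linear interpolation forms convex combinations, and by Lemma \ref{lem:deriv} its error in coordinate $j$ is at most $h_j^2M/8$.
So (\ref{eqn:tele}) gives $|Y_J-I_1Y_J|\leq\beta M$ on the prism, where also $|I_1Y_J|\leq m$.
Taking the supremum gives $M\leq m+\beta M$, and (\ref{eqn:cert}) follows.

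(b) Scale one coordinate so that the nodes are $1-p,\ldots,p$ and the evaluation point is $w\in(0,1)$.
With $v=w(1-w)$, the nodal polynomial has modulus
\begin{equation}
\Pi=\prod_{s=1}^p[s(s-1)+v]\leq ve^v\,p!\,(p-1)!\,,
\end{equation}
because $\sum_{s\geq2}1/[s(s-1)]=1$.
The weight of node $s\geq1$ has modulus
\begin{equation}
\frac{\Pi}{(s-w)(p+s-1)!\,(p-s)!}\leq\frac{ve^v}{s(1-w)}\leq\frac{we^{1-w}}{s}\leq\frac1s.
\end{equation}
By symmetry the same bound holds for node $1-s$.
The moduli of the one-dimensional weights thus sum to at most $2+2\ln p$.
By Lemma \ref{lem:deriv}, the one-dimensional error is at most $M\Pi/(2p)!$.
This is at most $4^{-p}M$, since $ve^v<1/2$ and $(2p)!/(p!)^2\geq4^p/(2p)$.
Now apply (\ref{eqn:tele}).
\end{proof}

\subsection{Algorithm}\label{subsec:alg}
In this subsection and section \ref{sec:perf} we take $g_j=u^j$, $L=4dn$ and $h_j=h=\pi/(4d)$, so that $dh<1$ and $\beta<1/8$.
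Repeated bisection of the data gives $2^l$ segments at \emph{level} $l$.
Let $\lb$ be the least integer with $2^{\lb}\geq\Theta^2$.
Let $K=2^{l_0}$ be the largest power of two not exceeding $\Theta/(\ln\Theta)^5$.
For large $N$ we have $0\leq2l_0\leq\lb$.
Set
\begin{equation}
p=\lceil(\ln\Theta)^2\rceil,\qquad P=\lceil2\log_2N\rceil,\qquad\tau=\frac{\sqrt\Theta}{2\Lambda_pK(l_0+1)}, \label{eqn:params}
\end{equation}
and $r_0=(\lb+1)p+P$.
Let $\Omega_J(r)$ be the set of $\bar\xi$ within $\ell^1$ distance $r$ of $\{\bar\xi_J(\lambda):\lambda\in\mathcal{B}\}$.

The algorithm takes a dismissal tolerance $\delta\in[0,1/2]$, where $\delta=0$ requests an exact search.
It runs as follows.
\begin{enumerate}
\item For every segment $J$ at level $\lb$, compute by FFT all rows in $\Omega_J(r_0+1)$. If any entry has norm above $2\Theta$, evaluate every template directly and stop.
\item Choose a list of \emph{seed} segments. If $\delta\leq e^{-\Theta}$, take all $K$ segments at level $l_0$. Otherwise, for each $s=0,\ldots,l_0$, draw $\lceil4^s\ln(1/\delta)\rceil$ segments independently and uniformly from level $l_0+s$.
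\item Build a table for each seed, working upwards through its descendants from level $\lb$. The table of a segment $J$ at level $l<\lb$ holds the rows in $\Omega_J[(l+1)p]$. Each entry is found by applying $I_p$ to the tables of the two halves of $J$ and adding the results with their phase factors, as in (\ref{eqn:split}).
\item Flag every entry of norm at least $\tau$ in the table of a seed.
\item For each flagged entry of a seed $J$, list the templates $\lambda$ for which the $I_p$ stencil at $\xi_J(\lambda)$ uses that entry.
\item For each listed template, compute an approximation $\tilde X$ to $X$ from (\ref{eqn:split}), applying $I_P$ to the tables at level $\lb$.
\item Report the template if $|\tilde X|\geq\sqrt\Theta+N^{-3}$, and discard it if $|\tilde X|<\sqrt\Theta-N^{-3}$. In the remaining case, decide by summing (\ref{eqn:X}) directly.
\end{enumerate}

We call a quantity \emph{negligible} if it is $O(\Theta^{-r})$ for every fixed $r$.
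Under (H1), $1/N$ is negligible.

\begin{lemma}\label{lem:tables}
Assume (H1) and let $N$ be large.

\noindent(a) A table at level $l\leq\lb$ has $O(2^{-\kappa l}\Nt)$ entries.

\noindent(b) Suppose that step (i) does not stop.
Then every table entry is within $\tau/2$ of its true value.
For every template $\lambda$ and seed $J$, we have $|Y_J-I_pY_J|\leq\tau/2$ at $\xi_J(\lambda)$, and $|X-\tilde X|\leq N^{-3}$.
\end{lemma}
\begin{proof}
(a) Put $k=2^l<2\Theta^2$.
The map $(\lambda_2,\ldots,\lambda_d)\mapsto\bar\xi_J$ has determinant $k^{1-\kappa}$, and its inverse has entries $O(k^d)$.
Surround the grid point $\bar\xi$ of each row by a cube of side $h$.
These cubes do not overlap, and they lie in $\Omega_J(r_0+2)$.
The preimage of this set lies in a box with sides $W_j+O(k^dr_0)\leq2W_j$.
Comparing volumes, there are $O(k^{1-\kappa}W_2\cdots W_d)$ rows, each with $4dN/k$ entries.
Finally, $\Nt$ is of order $NW_2\cdots W_d$.

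(b) Passing from $J$ to one of its halves $J'$ substitutes $u=(u'\pm1)/2$.
The coefficients of $[(u'\pm1)/2]^j$ have $\ell^1$ norm one.
So $\bar\xi'$ depends only on $\bar\xi$, and the map between them sends $\Omega_J(r)$ into $\Omega_{J'}(r)$.
The convex hull of an $I_p$ stencil lies within $\ell^1$ distance $dph<p$ of the evaluation point, and likewise for $I_P$.
Hence the stencils in steps (iii), (v) and (vi) use only tabulated rows, and their hulls project into the corresponding sets $\Omega(r_0)$.

At level $\lb$, Lemma \ref{lem:interp}(a) gives $M_J\leq4\Theta$ on $\Omega_J(r_0)$.
Summing over at most $2\Theta^2$ descendants gives $M_J\leq8\Theta^3$ on $\Omega_J(r_0)$ at every level.
By Lemma \ref{lem:interp}(b), applying $I_p$ to true values incurs an error of at most $\epsilon=8d\Lambda_p\Theta^34^{-p}$.
The largest table error $e_l$ at level $l$ obeys $e_{\lb}=0$ and $e_l\leq2(\Lambda_pe_{l+1}+\epsilon)$, so that
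\begin{equation}
\max(\epsilon,e_l)\leq2\epsilon(2\Lambda_p)^{\lb}\leq\exp\left[-(\ln\Theta)^2+O(\ln\Theta\,\ln\ln\Theta)\right].
\end{equation}
This is negligible, whereas $\tau\geq1/\Theta$ for large $N$.
Similarly, $|X-\tilde X|\leq8d\Lambda_P\Theta^34^{-P}\leq N^{-3}$, because $4^{-P}\leq N^{-4}$.
\end{proof}

\section{Performance}\label{sec:perf}
\subsection{Runtime}\label{subsec:runtime}
\begin{theorem}\label{thm:cost}
Under (H1) and (H2), the expected number of operations per template is
\begin{equation}
O\left(\frac{(\ln\Theta)^{5\kappa+2d}}{\Theta^{\kappa}}\,\min\{\Theta,\ln(1/\delta)\}\right). \label{eqn:cost}
\end{equation}
In particular, it is at most $(\ln N)^{1-\kappa+o(1)}$ for $\delta=0$, and at most $(\ln N)^{-\kappa+o(1)}$ for $\delta=\exp[-(\ln\Theta)^2]$.
\end{theorem}
\begin{proof}
\emph{FFTs.}
By Lemma \ref{lem:tables}(a), step (i) computes $O(\Theta^{2-2\kappa}\Nt)$ entries, at a cost of $O(\ln N)=O(\Theta)$ each.
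The total is $O(\Theta^{-\kappa}\Nt)$, because $\kappa\geq3$.

The deterministic part of any entry has norm at most $\sum_t|\sigma_t|\leq\Theta$, by the Cauchy--Schwarz inequality.
The probability that step (i) stops is therefore $O[\Nt Q(\Theta^2)]$.
Under (H1) this is smaller than any power of $1/N$.
Direct evaluation costs $O(N)$ per template, so its contribution is negligible.
From now on we count only work done when step (i) does not stop.

\emph{Tables.}
An entry in step (iii) costs $O(p^d)$.
A seed at level $l$ has $2^r$ descendants at level $l+r$.
Since $\sum_r2^{r}2^{-\kappa r}$ converges, building and scanning its table costs $O(p^d2^{-\kappa l}\Nt)$.
For the deterministic seeds the total is $O(p^dK^{1-\kappa}\Nt)$.
For the random seeds it is of order
\begin{equation}
p^d\Nt\sum_{s=0}^{l_0}4^s\ln(1/\delta)\,(2^sK)^{-\kappa}=O\left[p^dK^{-\kappa}\Nt\ln(1/\delta)\right],
\end{equation}
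again because $\kappa\geq3$.
After division by $\Nt$, both totals are within (\ref{eqn:cost}).
In either case there are $O(\Theta^3)$ seeds.

\emph{Flags.}
By Lemma \ref{lem:tables}(b), the true value of a flagged entry has norm at least $\tau/2$.
Its noise part or its deterministic part thus has norm at least $\tau/4$.
A seed has at most $N/K$ samples, so the noise part has covariance at most $(\gamma/K)\Id$.
For large $N$,
\begin{equation}
\frac{K\tau^2}{16\gamma}\geq\frac{(\ln\Theta)^5}{64\gamma\Lambda_p^2(l_0+1)^2}\geq(\ln\Theta)^2,
\end{equation}
so by (\ref{eqn:Q}) the noise part reaches $\tau/4$ with negligible probability.
By Parseval's identity, the mean squared norm of the deterministic part along a row is $\sum_{t\in J}|\sigma_t|^2\leq\Theta^2/N$.
That part reaches $\tau/4$ on a fraction at most $16\Theta^2/(N\tau^2)$ of the row, which is also negligible.
The expected number of flags is therefore a negligible multiple of $\Nt$.

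The templates that use a given entry lie in a set of diameter $O(2^{d\lb}p)=\Theta^{O(1)}$, or in its translates by multiples of $\pi N$ in $\lambda_1$.
Only $O(1)$ translates meet $\mathcal{B}$.
Scanning the lattice points in their bounding boxes costs $\Theta^{O(1)}$.
Step (vi) costs $O(2^{\lb}P^d)=\Theta^{O(1)}$ per listed template.
Each flag thus costs $\Theta^{O(1)}$, and steps (v) and (vi) contribute a negligible amount per template.

\emph{Direct sums.}
Step (vii) sums (\ref{eqn:X}) only if $|X|$ is within $2N^{-3}$ of $\sqrt\Theta$.
Whatever its mean, $X$ has a probability density of at most $\pi^{-2}$ on $\mathbb{C}^2$.
This event therefore has probability $O(\Theta^{3/2}N^{-3})$.
A sum costs $O(N)$, and a template is listed at most $\Theta^{O(1)}$ times, so this contribution is negligible too.
\end{proof}

\subsection{Accuracy}\label{subsec:acc}
\begin{theorem}\label{thm:exact}
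Assume (H1), let $N$ exceed a constant independent of the data, and let $z_0,\ldots,z_{N-1}$ be arbitrary.
Every reported template has $\F\geq\Theta$, and its value of $\sqrt{\F}$ is obtained to within $N^{-3}$.
Every template with $\F\geq\Theta$ is reported with probability at least $1-\delta$ over the choice of seeds.
For $\delta=0$ the algorithm is deterministic and reports exactly the templates with $\F\geq\Theta$.
\end{theorem}
\begin{proof}
We may assume that step (i) does not stop.
By Lemma \ref{lem:tables}(b), step (vii) classifies every listed template correctly, and $|\tilde X|$ has the stated accuracy.
It remains to show that a template $\lambda$ with $\F\geq\Theta$ is listed.

Write $y_J=|Y_J[\xi_J(\lambda)]|$, and call $J$ a \emph{witness} if $y_J\geq2\Lambda_p\tau=\sqrt\Theta/[K(l_0+1)]$.
Suppose that some seed $J$ is a witness.
Then $|I_pY_J|\geq2\Lambda_p\tau-\tau/2\geq3\Lambda_p\tau/2$ at $\xi_J(\lambda)$.
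By Lemma \ref{lem:interp}(b), some point of the stencil has a true value of norm at least $3\tau/2$.
Its table entry has norm at least $\tau$, so it is flagged and $\lambda$ is listed.

By (\ref{eqn:split}), the $K$ numbers $y_J$ at level $l_0$ sum to at least $\sqrt\Theta$.
The largest belongs to a witness, which settles the case of deterministic seeds.

For random seeds we use a dyadic argument, known in property testing as Levin's work investment strategy \cite{Goldreich}.
Order the same $K$ numbers as $y_{(1)}\geq\cdots\geq y_{(K)}$.
Then
\begin{equation}
\sqrt\Theta\leq\sum_{r=0}^{l_0}2^ry_{(2^r)},
\end{equation}
so $2^ry_{(2^r)}\geq\sqrt\Theta/(l_0+1)$ for some $r$.
Put $s=l_0-r$.
At least $2^{-s}K$ segments at level $l_0$ have $y_J\geq2^s\sqrt\Theta/[K(l_0+1)]$.
By the triangle inequality, each has a witness among its $2^s$ descendants at level $l_0+s$.
Witnesses thus make up a fraction at least $4^{-s}$ of that level.
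The probability that step (ii) draws none is at most $\exp[-4^{-s}\lceil4^s\ln(1/\delta)\rceil]\leq\delta$.
\end{proof}

\section{Worked example}\label{sec:example}
The parameters of section \ref{subsec:alg} are chosen to keep the proofs short, and they are useful only for thresholds far above practical values.
In this section we show that Lemma \ref{lem:interp}(a) alone gives a lossless saving in a search of realistic size.
Section \ref{subsec:ex_params} specifies the search, and section \ref{subsec:ex_cost} bounds its cost.

\subsection{Search parameters}\label{subsec:ex_params}
We borrow the duration (100 days), bandwidth ($1\,\mathrm{Hz}$) and threshold ($2\Theta=70$) of the pilot search in \cite{Dunn}, so that $N=8.64\times10^6$.
Unlike that search, ours covers two spin-down parameters ($d=3$), as one would for a young neutron star.
We allow any ranges with $W_2\geq10^4$ and $W_3\geq2500$.
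These minimum widths are about $1.7\times10^{-10}\,\mathrm{Hz\,s^{-1}}$ in $f_0^{(1)}$ and $3\times10^{-17}\,\mathrm{Hz\,s^{-2}}$ in $f_0^{(2)}$.

The bank is the thinnest covering lattice $A_3^*$, of thickness $5\sqrt5\,\pi/24$ \cite{Prix}, with maximum mismatch $\mu=0.1$.
One generator lies along the frequency axis, so that \texttt{Resamp} computes one Fourier bin per template.
A phase difference with Legendre coefficients $c_j$ has mismatch $\sum_{j=1}^3c_j^2/(2j+1)$, and corresponds to $\Delta\lambda=(c_1-3c_3/2,\,3c_2/2,\,5c_3/2)$.
The volume per template is therefore
\begin{equation}
V=\frac{24}{5\sqrt5\,\pi}\cdot\frac{4\pi}{3}\mu^{3/2}\sqrt{105}\cdot\frac{15}{4}<3.478.
\end{equation}
A covering ellipsoid extends less than $2.1$ from its centre in each $\lambda_j$.
The Voronoi cells of the templates thus cover $\mathcal{B}$ apart from a margin of that width, and
\begin{equation}
\Nt\geq0.997\,\pi NW_2W_3/V\geq0.900\,NW_2W_3. \label{eqn:Nt}
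\end{equation}

We use three equal segments, the basis $g_2=(3u^2-1)/2$ and $g_3=(9u^3-5u)/4$, and the steps $h_1=\pi/6$ (so $L=2N$) and $h_2=h_3=0.51$.
Then $\beta<0.1$.
Put $Z_J=\sqrt3\,Y_J$, and let $m_J(\lambda)$ be the largest value of $|Z_J|$ at the eight vertices of the cell containing $\xi_J(\lambda)$.
The search has four steps.
\begin{enumerate}
\item For each segment, compute the rows through the vertices of all cells that contain templates. Call a row \emph{loud} if it has an entry with $|Z_J|>5.4$.
\item Each frequency row of the bank depends on twelve of these rows. If any of them is loud, process that row of the bank with \texttt{Resamp}.
\item List the remaining templates in cells with $m_J\geq2.815$. Look up the other two segments, and keep the templates with $\sum_Jm_J\geq8.446$. To avoid duplicates, keep a template only when it is listed by the first segment attaining the largest $m_J$.
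\item For these templates, compute $\tilde X$ from (\ref{eqn:split}) using $I_1$. If $\sqrt3\,|\tilde X|\geq8.446$, sum (\ref{eqn:X}) directly and compare with the threshold.
\end{enumerate}

\subsection{Runtime and accuracy}\label{subsec:ex_cost}
\begin{theorem}\label{thm:example}
For every data set, this search returns exactly the templates with $2\F\geq70$, together with their values of $\F$.
Suppose further that the $z_t$ are independent, centred, circular Gaussian vectors whose covariances sum to $\Id/3$ over each segment.
Then the expected counts per template obey the bounds in table \ref{tbl:counts}.
In particular, the expected number of Fourier bins is less than $\Nt/29$.
\end{theorem}

\begin{table}
\centering
\begin{tabular}{llr}\hline
Task & Expected count per template & Nominal cost\\\hline
Fourier bins, step (i) & $\leq0.033$ & 300\\
Fourier bins, step (ii) & $\leq0.0014$ & 300\\
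Templates listed, step (iii) & $\leq0.078$ & 80\\
Evaluations of $\tilde X$, step (iv) & $\leq0.002$ & 500\\
Terms in direct sums, step (iv) & $\leq0.011$ & 50\\\hline
\end{tabular}
\caption{Work done by the search of section \ref{subsec:ex_params}. The counts are proved. The last column gives rough allowances, in operations per task, and is not part of Theorem \ref{thm:example}.}
\label{tbl:counts}
\end{table}

\begin{proof}
For a template not handled in step (ii), equation (\ref{eqn:cert}) gives $|Z_J-I_1Z_J|\leq5.4/9=0.6$ in each segment.
If $\F\geq35$, it follows that
\begin{equation}
\sum_Jm_J\geq\sqrt3\,|\tilde X|\geq\sqrt{105}-1.8>8.446.
\end{equation}
Some $m_J$ then exceeds $2.815$, and the template passes every test.
This proves exactness.

To count rows, note that $\xi_3=\lambda_3/60.75$ and $\xi_2=(\lambda_2+3U_J\lambda_3)/13.5$, with $U_J\in\{0,\pm2/3\}$.
A grid step in $\xi_3$ spans $30.9825$ in $\lambda_3$, so at most $(W_3+93)/30.98$ grid values of $\xi_3$ are needed.
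Each serves a range of $\lambda_3$ shorter than $62$.
On that range, $\lambda_2+3U_J\lambda_3$ spans at most $W_2+124$.
A grid step in $\xi_2$ spans $6.885$ in this variable, so at most $(W_2+145)/6.885$ grid values of $\xi_2$ are needed.
Step (i) thus computes at most
\begin{equation}
3\cdot2N\,\frac{(W_2+145)(W_3+93)}{6.885\times30.98}\leq0.0297\,NW_2W_3
\end{equation}
bins.
Division by (\ref{eqn:Nt}) gives the first bound.

Every table entry $Z_J$ has covariance $\Id$.
By a union bound, a template is handled in step (ii) with probability at most $12LQ(5.4^2)<1.4\times10^{-3}$.
The expected number of times it is listed in step (iii) is at most $3\times8\,Q(2.815^2)<0.078$.

If $\sum_Jm_J\geq8.446$, then one of the $8^3$ choices of a vertex from each segment has $\sum_J|Z_J|^2\geq8.446^2/3>x$, where $x=23.77$.
The segments are independent, so for each choice the sum has a gamma distribution of shape six.
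The template therefore reaches step (iv) with probability at most
\begin{equation}
512\,e^{-x}\sum_{r=0}^5\frac{x^r}{r!}<2\times10^{-3}.
\end{equation}
Finally, $I_1$ forms convex combinations, so $\tilde X=\sum_tw_tz_t$ with deterministic scalars $|w_t|\leq1$.
Its covariance is at most $\Id$.
The expected number of terms summed directly is thus at most $NQ(x)<0.011$ per template.
\end{proof}

With the nominal costs in table \ref{tbl:counts}, the total is about 18 operations per template.
By the usual estimate of $5\log_2L$ operations per bin, the two FFTs of \texttt{Resamp} alone cost more than 240.
A coherent tree \cite{Smith} needs two multidimensional interpolations for every template at its top level, whereas the search above performs at most $0.006$ on average.

\section{Discussion}\label{sec:discussion}
We have shown that an exhaustive coherent search can be reproduced exactly without examining most of its templates.
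For two spin-down parameters, the expected cost per template falls from order $\ln N$ for \texttt{Resamp}, or order one for a coherent tree, to at most $(\ln N)^{-5+o(1)}$.
It falls to at most $(\ln N)^{-6+o(1)}$ if a vanishing dismissal probability is allowed.
In the worked example, the number of Fourier bins drops by a factor of at least 29.
The remaining bins come from ordinary resampling FFTs on shorter segments, which are the operations accelerated in \cite{Dunn}.

Correctness does not rely on Gaussian noise or on a persistent signal.
An instrumental line can make the algorithm slower, but cannot make the exact version lose a candidate.
Interleaving it with an exhaustive search, and stopping when either finishes, limits the worst-case cost to twice that of the exhaustive search.

The results have four limitations.
First, they are operation counts in real arithmetic.
The algorithm has not been implemented, and we have not analysed rounding error or the memory traffic needed to keep the tables, which may matter on a GPU.
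Second, a high threshold is essential, so applications that need every value of $\F$, such as semi-coherent summation, do not benefit.
Third, the spin-down ranges must be resolved by the segments.
The pilot search of \cite{Dunn} has at most two spin-down templates per band, and is not accelerated by the algorithm as stated.
Fourth, we do not claim to outrun tuned lossy methods \cite{Smith,Cutler,KacanjaNitz,KumarZackay}; the advantage over them is a guarantee that holds for every data set.

The natural next step is to screen in sky position as well.
The derivative bound of Lemma \ref{lem:deriv} and all of Lemma \ref{lem:interp} hold for any phase that is linear in its parameters, provided that the basis functions are admissible.
What remains is to construct efficient admissible bases for the detector's motion, and to account for the variation of the beam patterns across a cell.

\end{document}
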